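\documentclass[a4paper,12pt,twoside,leqno,final]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\bmona}{{\rm BMO}_{\rm na}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\overline}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}

\numberwithin{equation}{section}

\title[Moduli of $G$-extremal functions]
{Moduli of $G$-extremal functions:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A bounded function on the unit circle is called $G$-extremal if its Garsia norm equals its supremum norm. Dyakonov described the moduli of such functions, showing in particular that every nonnegative $L^\infty$ function is the modulus of a $G$-extremal element of $H^\infty+C$. His proof rests on Axler's factorization theorem, and through it on the Douglas--Rudin approximation theorem. We give a short proof that needs neither. It is based on an elementary observation: for any measurable set $E$, there is an outer function $G$ with prescribed modulus on $E$ such that $\chi_EG\in H^\infty+C$.
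\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ normalized Lebesgue measure on $\T$. The symbols $L^p$, $H^\infty$ and $C$ refer to the usual Lebesgue spaces, the Hardy algebra and the continuous functions on $\T$. Pointwise relations on $\T$ are meant to hold almost everywhere, and $\chi_E$ is the indicator of a set $E$. For $z\in\D$ and $f\in L^1$, put
$$d\om_z(\ze):=\frac{1-|z|^2}{|\ze-z|^2}\,dm(\ze),\qquad
\mathcal Pf(z):=\int_\T f\,d\om_z.$$

The variance of a function $f\in L^2$ with respect to the probability measure $\om_z$ is
$$\Phi_f(z):=\mathcal P(|f|^2)(z)-|\mathcal Pf(z)|^2,$$
and the {\it Garsia norm} of $f$ is $\|f\|_G:=\sup_\D\Phi_f^{1/2}$. The functions of finite Garsia norm make up $\bmo$, and those among them for which the supremum is attained make up the class $\bmona$. Evidently $\|f\|_G\le\|f\|_\infty$. Following Dyakonov \cite{D}, we call a function $f\in L^\infty$ {\it $G$-extremal} when the two norms agree.

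We shall use the following textbook facts; see \cite[Chapters II and IX]{G}. First, if $\rho\in L^\infty$ is nonnegative and $\log\rho\in L^1$, then the {\it outer function}
$$\mathcal O_\rho(z):=\exp\left\{\int_\T\frac{\ze+z}{\ze-z}\log\rho(\ze)\,dm(\ze)\right\}$$
lies in $H^\infty$ and has modulus $\rho$ on $\T$. Conversely, $\log|f|\in L^1$ for every nonzero $f\in H^\infty$. Second, each sequence $\{z_n\}\subset\D$ with $\sum_n(1-|z_n|)<\infty$ is the zero sequence of a {\it Blaschke product}, an $H^\infty$ function of modulus $1$ on $\T$. (We allow Blaschke products to carry a unimodular constant factor, which affects none of the statements below.) Third, by Sarason's theorem \cite{S}, the set $H^\infty+C$ is a closed subalgebra of $L^\infty$. The few lines needed to prove this are included in Section 5.

Our subject is \cite[Theorem 2.1]{D}, which determines the possible moduli of $G$-extremal functions. Its substantial part asserts that within $H^\infty+C$ there is no restriction on the modulus at all. The only earlier proof known to us is the one in \cite{D}, and it begins with Axler's theorem \cite{Ax}: every $L^\infty$ function is multiplied into $H^\infty+C$ by some Blaschke product. Behind that result stand the Douglas--Rudin theorem \cite{DR} on approximation by quotients of inner functions, Frostman's theorem, which replaces inner functions by Blaschke products, and a device for merging countably many Blaschke products into one.

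We replace this whole chain by Lemma \ref{lem:cut} below, whose proof takes two outer functions and the density of $C$ in $L^1$. No inner function occurs in the construction of an element of $H^\infty+C$ with given modulus. What remains is to make that element $G$-extremal, and for this short step we keep the idea of \cite{D}.

Section 2 contains the statements, and Section 3 the proof of the main theorem. In Section 4, which the main proof does not use, we give short proofs of two companion results from \cite{D}.

\section{Statement of results}

Here is the theorem to be proved.

\begin{thm}[{\cite[Theorem 2.1]{D}}]\label{thm:main}
Suppose $\eta\in L^\infty$, $\eta\ge0$ and $\eta\not\equiv0$.

{\rm (a)} There is a $G$-extremal function $f\in H^\infty+C$ with $|f|=\eta$.

{\rm (b)} There is a $G$-extremal function $f\in H^\infty$ with $|f|=\eta$ if and only if $\int_\T\log\eta\,dm>-\infty$.

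{\rm (c)} There is a $G$-extremal function $f\in\bmona\cap L^\infty$ with $|f|=\eta$ if and only if $\eta$ is constant.
\end{thm}

The obstacle in (a) is that $\eta$ may be very small, or zero, on a set with no regularity whatever. The next lemma says that a suitable outer function can be cut off along any such set without leaving $H^\infty+C$.

\begin{lem}\label{lem:cut}
Let $E\subset\T$ be measurable, and let $\eta\in L^\infty$ be a nonnegative function with $\int_E\log\eta\,dm>-\infty$. Then there is an outer function $G\in H^\infty$ such that $|G|=\eta$ on $E$ and $\chi_EG\in H^\infty+C$.
\end{lem}

The closest relative of this lemma that we know is Wolff's theorem \cite{W}, by which every $\ph\in L^\infty$ has an outer multiplier $q\in H^\infty$ with both $q\ph$ and $\ov{q\ph}$ in $H^\infty+C$. That statement leaves $|q|$ unspecified, whereas for us the point is to prescribe the modulus on $E$. Two familiar ideas enter our proof. One is to subtract from $1$ a function that is very small on a given set, as in Havin's lemma \cite{H}. The other is to turn fast $L^1$ convergence into uniform convergence by dividing by an integrable majorant.

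The second lemma is extracted from the proof of \cite[Theorem 2.3]{D}.

\begin{lem}\label{lem:ext}
For each $\ph\in H^\infty+C$, there is a Blaschke product $B$ such that $B\ph$ is $G$-extremal.
\end{lem}

In \cite{D}, part (a) of Theorem \ref{thm:main} is deduced from the following refinement of Axler's theorem. We have no need of it for that purpose, but it too can be proved quickly, with Frostman's theorem as the main external input.

\begin{thm}[{\cite[Theorem 2.3]{D}}]\label{thm:axler}
For each $\ph\in L^\infty$, there is a Blaschke product $B$ such that $B\ph$ belongs to $H^\infty+C$ and is $G$-extremal.
\end{thm}

Lastly, we record the result of \cite{D} on extreme points. Its original proof is already brief, and our only change is to dispense with superharmonicity and the minimum principle.

\begin{thm}[{\cite[Theorem 2.7]{D}}]\label{thm:extreme}
Every $f\in\bmona$ with $\|f\|_G=1$ represents an extreme point of the closed unit ball of $(\bmo/\C,\|\cdot\|_G)$.
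\end{thm}

\section{Proofs of Lemmas \ref{lem:cut} and \ref{lem:ext}, and of Theorem \ref{thm:main}}

\noindent{\it Proof of Lemma \ref{lem:cut}.}
Let $F$ be the outer function with modulus $\frac12$ on $E$ and $1$ on $\T\setminus E$. For $n\ge1$, choose $c_n\in C$ with
$$\|c_n\|_\infty\le1\quad\text{and}\quad\|\ov F^{\,n}-c_n\|_1\le4^{-n};$$
a Fej\'er mean of $\ov F^{\,n}$ of high enough order will do. The function
$$w:=1+\sum_{n=1}^\infty2^n\,|\ov F^{\,n}-c_n|$$
is integrable and $w\ge1$, so $\log w\in L^1$. Hence there is an outer function $G\in H^\infty$ with modulus $\eta$ on $E$ and $1/w$ on $\T\setminus E$. Put
$$f_n:=(1-c_nF^n)\,G\in H^\infty+C.$$
On $E$, where $|F|=\frac12$, we have
$$|f_n-G|=|c_nF^nG|\le2^{-n}\|\eta\|_\infty.$$
On $\T\setminus E$, where $|F|=1$, we have
$$|f_n|=\frac{|\ov F^{\,n}-c_n|}{w}\le2^{-n}.$$
Thus $f_n\to\chi_EG$ in $L^\infty$, and $\chi_EG\in H^\infty+C$.\qed

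\bigskip\noindent{\it Proof of Lemma \ref{lem:ext}.}
Let $z_n$ be a point where the harmonic function $\mathcal P(|\ph|^2)$ attains its maximum over the circle $|z|=1-2^{-n}$. By the maximum principle,
$$\mathcal P(|\ph|^2)(z_n)\to\sup_\D\mathcal P(|\ph|^2)=\|\ph\|_\infty^2.$$
Keep a subsequence converging to a point $\ze_0\in\T$, and let $B$ be the Blaschke product with these zeros. Write $\ph=g+h$ with $g\in H^\infty$ and $h\in C$, moving a constant from $h$ to $g$ so that $h(\ze_0)=0$. Since $Bg$ is analytic and vanishes at $z_n$,
$$|\mathcal P(B\ph)(z_n)|=|\mathcal P(Bh)(z_n)|\le\mathcal P(|h|)(z_n)\to|h(\ze_0)|=0.$$
As $|B\ph|=|\ph|$, it follows that $\Phi_{B\ph}(z_n)\to\|\ph\|^2_\infty=\|B\ph\|^2_\infty$. So $B\ph$ is $G$-extremal.\qed

\bigskip\noindent{\it Proof of Theorem \ref{thm:main}.}
We may normalize so that $\|\eta\|_\infty=1$.

\smallskip (a) Split the set $\{\eta>0\}$ into the disjoint pieces
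$$E_k:=\left\{\tfrac1{k+1}<\eta\le\tfrac1k\right\},\qquad k=1,2,\dots$$
Let $G_k$ be the function that Lemma \ref{lem:cut} provides for $E_k$ and $\eta$, and set
$$\ph:=\sum_{k=1}^\infty\chi_{E_k}G_k.$$
Then $|\ph|=\eta$. The terms have disjoint supports and the $k$th is bounded by $1/k$, so the series converges in $L^\infty$. Hence $\ph\in H^\infty+C$, and we take $f=B\ph$ with $B$ from Lemma \ref{lem:ext}.

\smallskip (b) The condition is necessary because $f$ is a nonzero $H^\infty$ function. When it holds, apply Lemma \ref{lem:ext} to $\mathcal O_\eta$ and take $f=B\mathcal O_\eta$.

\smallskip (c) Suppose $f$ is $G$-extremal, $|f|=\eta$, and $\Phi_f$ attains its supremum at $z_0\in\D$. Then
$$1=\Phi_f(z_0)\le\int_\T\eta^2\,d\om_{z_0}.$$
Since $\eta\le1$ and the probability measure $\om_{z_0}$ has positive density, this forces $\eta=1$. Conversely, if $\eta=1$, take $f(z)=z$, for which $\Phi_f(z)=1-|z|^2$.\qed

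\section{Proofs of Theorems \ref{thm:axler} and \ref{thm:extreme}}

For Theorem \ref{thm:axler} we need two more classical results from \cite[Chapter II]{G}. Every nonzero $H^\infty$ function is the product of a bounded outer function and an {\it inner} function, that is, an element of $H^\infty$ with modulus $1$ on $\T$. And, by Frostman's theorem, every inner function is a uniform limit of Blaschke products.

The argument follows the classical route. Its first half is a stripped-down form of the Douglas--Rudin construction \cite{DR}, and the removal of finitely many zeros in its second half is Axler's idea \cite{Ax}.

\medskip\noindent{\it Proof of Theorem \ref{thm:axler}.}
Let $X$ be the set of $\ph\in L^\infty$ with
$$\inf_b\,\dist(b\ph,H^\infty)=0,$$
where $b$ runs over the Blaschke products. These are unimodular, lie in $H^\infty$ and form a semigroup, so $X$ is a closed linear subspace of $L^\infty$. To see that $X=L^\infty$, it therefore suffices to check that $\chi_E\in X$ for every measurable $E\subset\T$.

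Given $M\ge2$, let $F$ be the outer function with modulus $M$ on $E$ and $1/M$ elsewhere. On $\T$ we then have
$$|1+F|\ge\frac12\quad\text{and}\quad\left|\chi_E-\frac F{1+F}\right|\le\frac1{M-1}.$$
Factor $1+F=IO$ with $I$ inner and $O$ outer. The first inequality gives $F/O\in H^\infty$, and the second gives $\|I\chi_E-F/O\|_\infty\le1/(M-1)$. Approximating $I$ by Blaschke products and letting $M\to\infty$, we obtain $\chi_E\in X$.

Now fix $\ph\in L^\infty$, and choose Blaschke products $b_n$ and functions $g_n\in H^\infty$ with $\|b_n\ph-g_n\|_\infty\le1/n$. Write $b_n=r_nt_n$, where $r_n$ is a finite Blaschke product and the zeros $a$ of $t_n$ satisfy $\sum(1-|a|)\le2^{-n}$. The zeros of all the $t_n$, taken together with multiplicities, define a Blaschke product $b$. The functions $(b/t_n)\,\ov r_ng_n$ belong to $H^\infty+C$, and
$$\|b\ph-(b/t_n)\,\ov r_ng_n\|_\infty=\|b_n\ph-g_n\|_\infty\le1/n.$$
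Hence $b\ph\in H^\infty+C$. An application of Lemma \ref{lem:ext} to $b\ph$ finishes the proof.\qed

\bigskip\noindent{\it Proof of Theorem \ref{thm:extreme}.}
Take $z_0\in\D$ with $\Phi_f(z_0)=1$, and suppose that $g\in\bmo$ satisfies $\|f\pm g\|_G\le1$. As in \cite{D}, the parallelogram law gives
$$2+2\Phi_g(z_0)=\Phi_{f+g}(z_0)+\Phi_{f-g}(z_0)\le2.$$
So $g$ has variance zero with respect to $\om_{z_0}$. This measure has positive density, whence $g$ is constant.\qed

\section{Addendum: Sarason's theorem}

For completeness, we recall the standard summability proof that $H^\infty+C$ is a closed algebra; compare \cite{R}. The set
$$\mathcal R:=\bigcup_{N\ge1}\ov z^NH^\infty$$
is an algebra. It is contained in $H^\infty+C$, and is dense there by the Weierstrass theorem. We thus only need to show that every $f$ in the closure of $\mathcal R$ belongs to $H^\infty+C$.

Write $f=\sum_nd_n$ with $d_n\in\ov z^{N_n}H^\infty$ and $\sum_n\|d_n\|_\infty<\infty$. Let $\sigma_N$ be the Fej\'er operator, which multiplies the $k$th Fourier coefficient by $\max(1-|k|/N,0)$ and is a contraction on $L^\infty$. The trigonometric polynomial
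$$v_n:=(2\sigma_{2N_n}-\sigma_{N_n})\,d_n$$
has the same Fourier coefficients of negative index as $d_n$, and $\|v_n\|_\infty\le3\|d_n\|_\infty$. Therefore
$$f=\sum_n(d_n-v_n)+\sum_nv_n,$$
where the first series converges in $H^\infty$ and the second in $C$.

\end{document}
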